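\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Equivalence of Lyapunov spectra in driven and in autonomous coupled map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupled map lattice with global feedback is known to share its orbits with the same lattice under a suitable uniform drive. We extend this equivalence from the orbits to their Lyapunov spectra. For quadratic maps with arbitrarily weak noise and polynomial feedback of mean field type, we prove that the two systems have the same distribution of Lyapunov exponents in the limit of large size, with an explicit error bound. This holds in every stationary state, ordered or chaotic, on lattices of two or more dimensions and on all networks of bounded degree without bottlenecks. Weak coupling, hyperbolicity and mixing are not assumed. On a ring we prove the same result when the driven lattice heals local damage. An open chain shows that the equivalence can fail: it is stable under every drive, yet mean field feedback makes it extensively chaotic.
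\end{abstract}
\maketitle

Global interactions shape the collective behavior of many extended systems, such as arrays of electrochemical oscillators \cite{Hudson}. A useful way to study them is to replace the global field by an external drive \cite{PC}. Cosenza, Pineda and Parravano \cite{CPP} showed that a periodic pattern of a driven coupled map lattice is also an orbit of an autonomous lattice with global feedback, provided that the feedback evaluated on the pattern reproduces the drive. Their criterion concerns the existence of the orbit and leaves its stability open. Stability in the two systems was later compared for synchronized states \cite{Pineda,Alvarez}, and the analogy has been applied to chimeras \cite{Cano}. For maps without local coupling, Takeuchi {\it et al.} \cite{Takeuchi} gave numerical and heuristic evidence that the bulk of the Lyapunov spectrum approaches the exponent of one driven map, although the largest exponent does not \cite{Takeuchi,Velasco}. A basic difficulty is that Lyapunov exponents require the long time limit to be taken before the large size limit \cite{Ruelle}. Rigorous results are available in the opposite order \cite{Sinai}, recently for macroscopic observables of globally coupled maps \cite{Tanzi}, and a related exchange of limits is assumed in the calculation of the spectrum of random neural networks \cite{Clark}.

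Here we compare the full Lyapunov spectra of the driven and the autonomous systems, with local coupling present and the long time limit taken first. The states need not be periodic or synchronized. We know of no earlier proof of such an equivalence. As in other rigorous work on Lyapunov exponents \cite{BXY}, we add noise. In two or more dimensions its amplitude may decrease with the system size faster than any power.

The autonomous system is
\begin{equation}\label{aut}
x^i_{t+1}=\sum_{j=1}^N W_{ij}f(x^j_t)+\epsilon_2H(x_t)+\xi^i_t ,
\end{equation}
and the associated driven lattice is
\begin{equation}\label{drv}
y^i_{t+1}=\sum_{j=1}^N W_{ij}f(y^j_t)+\epsilon_2L_t+\xi^i_t ,
\end{equation}
where $f(x)=1-rx^2$, $H$ is the global coupling function, and $L_t$ is the drive. On a periodic cubic lattice of dimension $d$, diffusive coupling means $W_{ii}=1-\epsilon_1-\epsilon_2$ and $W_{ij}=\epsilon_1/(2d)$ for neighbors. The ring of Ref.~\cite{CPP} is the case $d=1$. States are reduced modulo $2$ to $[-1,1)$, so that the noise cannot eject an orbit. All densities refer to the uniform probability measure, denoted by $\nu$. The $\xi^i_t$ are independent, with a common density $q\le1/\sigma$ on the circle; an example is uniform noise on $[-\sigma,\sigma]$. We put $\beta=1+\ln(1/\sigma)$.

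Fix $K\ge1$ with $1/K\le r\le K$ and $|\epsilon_1|,|\epsilon_2|\le K$. We assume that $H$ is continuously differentiable on $[-1,1]^N$, with $|\partial H/\partial x^i|\le K/N$. We call $H$ {\it polynomial} if it is also a polynomial in $f(x^1),\ldots,f(x^N)$ of degree at most $K$ in each. Examples are the mean field $N^{-1}\sum_if(x^i)$ and any fixed polynomial in finitely many moments $N^{-1}\sum_if(x^i)^a$. The letters $C$ and $c$ denote positive constants that depend only on $K$ and may change from line to line.

Consider any ergodic stationary state of Eq.~(\ref{aut}), with averages $\langle\cdot\rangle$. For $L_t=H(x_t)$ and $y_0=x_0$ both systems follow the same trajectory, which is the correspondence of Ref.~\cite{CPP}. Perturbations evolve differently, since a drive does not react to them. The Jacobians of the driven and of the autonomous system are, respectively,
\begin{equation}
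A_t=W\,{\rm diag}(-2rx^i_t),\qquad J_t=A_t+\epsilon_2{\bf 1}\nabla H(x_t)^{\sf T},
\end{equation}
where ${\bf 1}=(1,\ldots,1)^{\sf T}$. For $B=A$ or $J$, let $\lambda^B_1\ge\cdots\ge\lambda^B_N\ge-\infty$ be the Lyapunov exponents. We describe the spectrum by
\begin{equation}
\Phi_B(z)=\sum_{i=1}^N(\lambda_i^B-z)^+=\int_z^\infty n_B(z')\,dz' ,
\end{equation}
where $a^+=\max(a,0)$ and $n_B(z)$ counts the exponents larger than $z$. Thus $\Phi_B(0)$ is the sum of the positive exponents.

The difference $J_t-A_t$ has rank one, but the rank of the difference between their products can grow with time. Two examples show the possible outcomes.

(1) A noiseless pattern of wavelength $k$ on the ring, periodic in time, as in Ref.~\cite{CPP}. The vectors of spatial period $k$ form a subspace that contains ${\bf 1}$ and is invariant under $A_t$. Hence $A_t$ and $J_t$ induce the same map on the quotient space, and at least $N-k$ Floquet multipliers coincide.

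(2) An open chain with asymmetric coupling. Let $V$ be the shift matrix, with nonzero entries $V_{i+1,i}=1$, and take $W=(V+\eta)(1+\eta V^{\sf T})$ with $\eta=1/20$. Let $r=2$, $\epsilon_2=1/2$, $q\equiv1$, and let $H$ be the mean field. Conjugation by ${\rm diag}(\eta^i)$ turns $W$ into $\eta(V+1)(1+V^{\sf T})$, of norm at most $4\eta$. Thus $\lambda^A_1\le\ln(16\eta)<0$ for every drive. On the other hand, $\det W=\eta^N$, and inverting the two bidiagonal factors gives
\begin{equation}
{\bf 1}^{\sf T}W^{-1}{\bf 1}=(1+\eta)^{-2}\sum_{i=1}^N\left[1-(-\eta)^i\right]\left[1-(-\eta)^{-i}\right],
\end{equation}
whose modulus is of order $\eta^{-N}$. Therefore $|\det(W+\epsilon_2{\bf 1}{\bf 1}^{\sf T}/N)|\ge c/N$ for large $N$. Since the $x^i_t$ are uniformly distributed,
\begin{equation}\label{fail}
\Phi_A(0)=0,\qquad \Phi_J(0)\ge\langle\ln|\det J_t|\rangle\ge(\ln4-1)N-\ln N-C .
\end{equation}
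The mechanism is convective instability \cite{Deissler}: perturbations grow as they drift out of the chain, and the feedback reinjects them.

Equality of the orbits therefore does not imply equality of the spectra. We shall prove that the failure in example (2) is excluded in two general situations.

(I) {\it Networks without bottlenecks.} Let the sites form a connected graph with degrees at most $K$. Suppose that $1/K\le|W_{ij}|\le K$ when $i$ and $j$ are equal or adjacent, and that $W_{ij}=0$ otherwise. Define the width of the graph as $N$ times its Cheeger constant,
\begin{equation}
w=N\min_{0<|S|\le N/2}\frac{|\partial S|}{|S|},
\end{equation}
where $\partial S$ is the set of edges leaving the set of sites $S$. Then, for polynomial $H$ and $|z|\le K$,
\begin{equation}\label{I}
|\Phi_J(z)-\Phi_A(z)|\le C\beta Nw^{-1/3}.
\end{equation}
The upper bound on $\Phi_J-\Phi_A$ holds even if $H$ is not polynomial.

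(II) {\it The ring.} Let $W$ be the diffusive coupling with $d=1$ and $N\ge3$; here $\epsilon_1=0$ is allowed. Let $H$ be polynomial and permutation invariant, and let $\ln q$ be $K$-Lipschitz on the circle. Gaussian noise of any fixed variance qualifies for suitable $K$. Let $\Gamma\ge1$ bound the damage in the driven ring, in the following sense. For every drive, two runs of Eq.~(\ref{drv}) whose initial states differ at one site can be coupled, that is, given a joint law, so that they differ on average at no more than $\Gamma$ points $(i,t)$, $t\ge0$. Then, for $|z|\le K$,
\begin{equation}\label{II}
|\Phi_J(z)-\Phi_A(z)|\le C(\Gamma N)^{2/3}\ln N .
\end{equation}

The plan is to cut time into blocks of length $\tau$. We first show that the growth of perturbations over infinite time is almost the sum of the growths over the blocks, once the sites are optimally rescaled between blocks. We then show that these rescalings cannot magnify the feedback enough to matter.

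Multiplying both Jacobians by $e^{-z}$ reduces the problem to $z=0$, and we omit this argument. Throughout the proofs, $B$ stands for $A$, or for $J$ if $H$ is polynomial, and $B'$ is the other Jacobian. Both have norm at most $C$. We use two properties of $B$. First, reversing the sign of $x^i_t$ reverses column $i$ of $B_t$ and leaves the other columns unchanged. Second, every minor of $B_{T-1}\cdots B_0$ is a polynomial of degree at most $C$ in each $x^i_t$. For one factor this holds because a minor is affine in the rank one term, and for products it follows from the Cauchy--Binet formula.

For a matrix $M$ with singular values $s_1\ge\cdots\ge s_N$, put $\Lambda_m(M)=\ln(s_1\cdots s_m)$, $\Lambda_0=0$, and
\begin{equation}\label{psi}
\psi(M)=\frac12\sum_i\ln(1+s_i^2)=\frac12\ln\sum_{|S|=|S'|}(\det M_{S'S})^2 .
\end{equation}
Here $M_{S'S}$ is the submatrix with rows $S'$ and columns $S$, and the empty minor equals $1$. Both $\Lambda_m$ and $\psi$ are subadditive under matrix products. The largest minor of order $m$ has modulus between $2^{-N}e^{\Lambda_m}$ and $e^{\Lambda_m}$. By the multiplicative ergodic theorem and bounded convergence,
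\begin{equation}\label{lim}
\Phi_B=\lim_{T\to\infty}T^{-1}\langle\psi(B_{T-1}\cdots B_0)\rangle\le CN ,
\end{equation}
and likewise for $B'$. Products of $R$ consecutive factors $B_t$ and $B'_t$ differ by a matrix of rank at most $R$, and Weyl's inequality states that
\begin{equation}\label{weyl}
s_{i+R}(M')\le s_i(M)\quad\mbox{if}\quad{\rm rank}(M'-M)\le R .
\end{equation}

The first ingredient is a standard estimate of Remez type. Let $P\not\equiv0$ be a polynomial in $v$ variables, of degree at most $\kappa$ in each, and let $\|P\|$ be its maximum modulus on $[-1,1]^v$. Then
\begin{equation}\label{remez}
\int\left(\|P\|/|P|\right)^\alpha d\nu\le4^v,\qquad\alpha=1/(2\kappa).
\end{equation}
Indeed, for $y\in[-1,1]$ and complex $\zeta$, the integral $\int|(y-\zeta)/(x-\zeta)|^{1/2}d\nu(x)$ is at most $2\sqrt3$ if $|\zeta|\le2$, and at most $\sqrt3$ otherwise. For $v=1$, factoring $P$ and using H\"older's inequality gives $\int|P|^{-\alpha}d\nu\le4|P(y)|^{-\alpha}$. Applying this to each variable in turn proves Eq.~(\ref{remez}). Now let the variables have a law of relative entropy $D$ with respect to $\nu$. Jensen's inequality gives $\langle Y\rangle\le D+\ln\int e^Yd\nu$ for any $Y\ge0$. Hence, for a family of ${\cal N}$ such polynomials,
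\begin{equation}\label{ent}
\Big\langle\max_a\ln\frac{\|P_a\|}{|P_a|}\Big\rangle\le2\kappa\,(D+v\ln4+\ln{\cal N}).
\end{equation}

The second ingredient concerns the rescalings, which are imaginary gauge transformations like that of Ref.~\cite{HN}. Let $\tau\ge2$, $T=n\tau$, and $M_k=B_{k\tau-1}\cdots B_{(k-1)\tau}$ for $k=1,\ldots,n$. For vectors $\theta_k\in{\mathbb R}^N$ with $\theta_0=\theta_n=0$, regarded as diagonal matrices, define
\begin{equation}
G_k=e^{\theta_k}M_ke^{-\theta_{k-1}},\qquad\Psi(\theta)=\sum_{k=1}^n\psi(G_k).
\end{equation}
Subadditivity gives $\psi(M_n\cdots M_1)\le\Psi(\theta)$. We claim the approximate converse
\begin{equation}\label{dual}
\Big\langle\inf_\theta\Psi(\theta)\Big\rangle\le\langle\psi(M_n\cdots M_1)\rangle+C\beta nN ,
\end{equation}
whose error per block does not depend on $\tau$.

To prove it we use Gurvits' capacity argument \cite{Gurvits}, in the manner in which it has been applied to partition functions \cite{SV}. A polynomial is called stable if it vanishes identically or has no zero with all variables in the open upper half plane. Stability is preserved by differentiation and by giving a variable a real value, by the theorems of Gauss--Lucas and Hurwitz. With $U_k={\rm diag}(u^i_k)$, consider
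\begin{equation}\label{F}
F(u)=\prod_{k=1}^n\det(U_{k-1}+M_k^{\sf T}U_kM_k)
=\prod_{k=1}^n\sum_{|S|=|S'|}[\det(M_k)_{S'S}]^2\prod_{j\in S'}u^j_k\prod_{i\notin S}u^i_{k-1}.
\end{equation}
If all $u^i_k$ lie in the upper half plane, each matrix $U_{k-1}+M_k^{\sf T}U_kM_k$ is symmetric with positive definite imaginary part, and hence invertible. So $F$ is stable, and it remains stable when we set $U_0=U_n=1$. It then has nonnegative coefficients and degree at most two in each of its $N(n-1)$ variables. At $u^i_k=\exp(2\theta^i_k)$ we have $F(u)/\prod u^i_k=e^{2\Psi(\theta)}$. The coefficient of $\prod u^i_k$ in $F$ is
\begin{equation}
Z=\sum_{|S_0|=\cdots=|S_n|}\ \prod_{k=1}^n[\det(M_k)_{S_kS_{k-1}}]^2 .
\end{equation}
Write $F=c_0+c_1u+c_2u^2$ in one of its variables, the others being positive. Stability implies that the roots are real, so $c_1^2\ge4c_0c_2$ and $\inf_{u>0}F/u=c_1+2\sqrt{c_0c_2}\le2c_1$. As a polynomial in the other variables, $c_1=\partial_uF|_{u=0}$ is again stable, with nonnegative coefficients. Eliminating all variables in this way yields
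\begin{equation}\label{cap}
\inf_\theta e^{2\Psi(\theta)}\le2^{nN}Z .
\end{equation}

Now regard $P=\exp[2\psi(M_n\cdots M_1)]$ as a polynomial in the states $x_\tau,x_{2\tau},\ldots,x_{(n-1)\tau}$, with the other states frozen. Reversing signs of these variables inserts diagonal sign matrices between the $M_k$. Expand the minors in Eq.~(\ref{psi}) by the Cauchy--Binet formula and average over all signs. The cross terms cancel and the average is $Z$. Hence $Z\le\|P\|$.

Let $\pi\le\sigma^{-N}$ and $\pi_2$ be the one step and two step transition densities of Eq.~(\ref{aut}). Given the frozen states, the states $x_t$ with $t=k\tau$ are independent, with densities $\pi(x_{t-1},x_t)\pi(x_t,x_{t+1})/\pi_2(x_{t-1},x_{t+1})$. The average $\langle\ln\pi_2\rangle$ is a mean relative entropy and so is nonnegative. Thus the joint conditional law has $\langle D\rangle\le2nN\ln(1/\sigma)$. Equation~(\ref{ent}), applied conditionally, gives $\langle\ln\|P\|\rangle\le\langle\ln P\rangle+C\beta nN$. Together with Eq.~(\ref{cap}), this proves Eq.~(\ref{dual}).

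We can now prove (I). Since $2\le w\le KN$, Eq.~(\ref{lim}) allows us to assume that $N$ exceeds a large constant. The first task is to show that a rescaling with moderate $\Psi$ cannot vary much across the network.

Consider the ordered pairs $(i,j)$ of equal or adjacent sites. By greedy coloring, divide them into at most $C$ classes so that, within a class, no site of one pair equals or neighbors a site of another. Subdivide so that each class has at most $c_*N$ pairs, with $c_*$ a small constant. Take any subset of a class, and let $S$ and $S'$ be its sets of first and second entries. At the state with $x^i=1$ on $S$ and $x^i=0$ elsewhere, the columns of $B$ outside $S$ vanish. Up to the order of the rows, $B_{S'S}$ and $B_{SS}$ are each the sum of a diagonal matrix with entries of modulus at least $c$ and a matrix of rank at most one with entries of modulus at most $C/N$. For small $c_*$, their determinants therefore have modulus at least $c^{|S|}/2$. Evaluating at this state at every time of a block gives $(M_k)_{S'S}=B_{S'S}B_{SS}^{\tau-1}$. Hence the polynomial $\det(M_k)_{S'S}$ has maximum modulus at least $e^{-CN\tau}$.

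Let $Y_k\ge0$ be the largest value of $-\ln|\det(M_k)_{S'S}|$ along the actual trajectory, over these at most $C2^N$ subsets, including the empty one. The states in a block have joint density at most $\sigma^{-N\tau}$, so Eq.~(\ref{ent}) gives
\begin{equation}\label{Y}
\langle Y_k\rangle\le C\beta N\tau .
\end{equation}
Given $\theta$, select from a class the pairs with $\theta^j_k>\theta^i_{k-1}$. Keeping only the corresponding minor in Eq.~(\ref{psi}) shows that the sum of $(\theta^j_k-\theta^i_{k-1})^+$ over the class is at most $\psi(G_k)+Y_k$. Therefore
\begin{equation}\label{coer}
\sum_k\sum_{(i,j)}(\theta^j_k-\theta^i_{k-1})^+\le C\Omega,\qquad\Omega=\Psi(\theta)+\sum_kY_k .
\end{equation}
Since $\theta_0=\theta_n=0$, the positive and negative increments of $\theta^i_k$ in $k$ balance. The terms with $j=i$ thus give $\sum_{k,i}|\theta^i_k-\theta^i_{k-1}|\le C\Omega$. The other terms, with the triangle inequality and both orientations of each edge, then give $\sum_k\sum_{\rm edges}|\theta^i_k-\theta^j_k|\le C\Omega$.

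Let $\bar\theta_k$ be the spatial mean of $\theta_k$, and let $o_k=\sum_i|\theta^i_k-\bar\theta_k|$. This is at most twice the sum of the absolute deviations from a median. Apply the definition of $w$ to the level sets of $\theta_k$ on each side of the median, and integrate over the level. The result is $o_k\le(2N/w)\sum_{\rm edges}|\theta^i_k-\theta^j_k|$. Hence
\begin{equation}\label{osc}
\sum_ko_k\le\frac{CN\Omega}{w},\qquad\sum_k|\bar\theta_k-\bar\theta_{k-1}|\le\frac{C\Omega}{N}.
\end{equation}

Next we apply the same rescaling to $B'$, but only once every $p$ blocks. Put $R=p\tau$. Choose the residue class of $k$ modulo $p$ on which the sum of the $o_k$ is smallest, and use its members, together with $0$ and $n$, as cut points. For consecutive cut points $k<k'$, let $G=G_{k'}\cdots G_{k+1}$, and let $G'$ be the same product formed with $B'$. The intermediate rescalings cancel, so $G'-G$ has rank at most $R$. Also, for $m\le\min(R,N)$,
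\begin{equation}\label{top}
\Lambda_m(G')\le o_k+o_{k'}+R|\bar\theta_{k'}-\bar\theta_k|+CR^2 .
\end{equation}
Use Eq.~(\ref{top}) for the $R$ largest singular values of $G'$, and Eq.~(\ref{weyl}) for the rest. It follows that $\psi(G')-\psi(G)$ is also bounded by the right side of Eq.~(\ref{top}), with a larger $C$. Summing over the at most $n/p+2$ groups, and using subadditivity and Eq.~(\ref{osc}), we obtain for every $\theta$
\begin{equation}\label{comp}
\psi(B'_{T-1}\cdots B'_0)\le\Psi(\theta)+C\left(\frac{N}{wp}+\frac RN\right)\Big[\Psi(\theta)+\sum_kY_k\Big]+C\left(\frac np+2\right)R^2 .
\end{equation}
Take $\tau=\lceil2w^{1/3}\rceil$ and $p=\lceil Nw^{-2/3}\rceil$, so that $1/\tau$, $N/(wp)$ and $R/N$ are all at most $Cw^{-1/3}$. Take the infimum over $\theta$, average using Eqs.~(\ref{dual}) and (\ref{Y}), divide by $T$, and let $n\to\infty$. This gives
\begin{equation}
\Phi_{B'}\le(1+Cw^{-1/3})\Phi_B+C\beta Nw^{-1/3}\le\Phi_B+C\beta Nw^{-1/3}.
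\end{equation}
The choice $B=A$ is always allowed, and $B=J$ is allowed for polynomial $H$. This proves (I).

The ring has bounded width, so for (II) we use translation symmetry to remove the rescalings instead. We shall show that, for $2\le\tau\le N/\ln N$,
\begin{equation}\label{finite}
0\le\Phi^{(\tau)}_B-\Phi_B\le C\Gamma N\,\frac{\ln\tau}{\sqrt\tau},\qquad
\Phi^{(\tau)}_B=\max_{0\le m\le N}\frac{\langle\Lambda_m(M_1)\rangle}{\tau}.
\end{equation}
The first inequality follows from subadditivity. For the second, we need to know that a minor of $M_k$ and all its translates have nearly the same size. Note that now $e^{-K}\le q\le e^K$, so we may take $\beta\le C$.

Fix a drive sequence $L$. Let $Q_L$ be the law of a history $X$ of $\tau$ consecutive states of the driven ring, started from $\nu$. This law is translation invariant. Define the distance between two histories as the number of coordinates in which they differ. Marton's inequality \cite{Marton} states that a law of relative entropy $D$ with respect to a product of $N$ measures can be coupled to that product with at most $\sqrt{ND/2}$ differing coordinates on average.

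We extend this to $Q_L$ as in Refs.~\cite{Marton,DGW}. Given a law $Q'$ on histories, consider the intermediate laws that draw the first $t$ states from $Q'$ and continue according to $Q_L$. Given the past, the next state under $Q_L$ has a product law, and each discrepancy in it causes at most $\Gamma$ discrepancies in all, on average. Consecutive intermediate laws can therefore be coupled at mean distance at most $\Gamma\sqrt{ND_t/2}$, where $D_t$ is the mean conditional relative entropy at step $t$. The $D_t$ add up to the relative entropy $D$ of $Q'$ with respect to $Q_L$. By the Cauchy--Schwarz inequality, $Q'$ and $Q_L$ can be coupled at mean distance at most $\Gamma\sqrt{N\tau D/2}$. Apply this to $Q_L$ conditioned on an event. It follows that any two events of probability at least $e^{-u}$ contain histories at distance at most
\begin{equation}
\ell=\min\left(N\tau,\ \lceil\Gamma\sqrt{2N\tau u}\,\rceil\right).
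\end{equation}
We take $u\ge N$, so that $\ell\ge N$.

Let $g(X)=\ln|\det(M_1)_{S'S}|$ for a minor that is not identically zero, and let $\mu_{S'S}(L)$ be its smallest median under $Q_L$. Let $\rho(X)$ be the maximum of $g(X')-g(X)$ over $X'$ within distance $\ell$ of $X$. Each coordinate enters at most four factors $q$ of the density of $Q_L$. Thus any $\ell$ coordinates have conditional density at most $C^\ell$, given the rest. Applying Eq.~(\ref{remez}) to each set of $\ell$ coordinates gives
\begin{equation}
\int e^{\alpha\rho}\,dQ_L\le\binom{N\tau}{\ell}C^\ell\le(C\tau)^\ell .
\end{equation}
Hence $Q_L(\rho>b)\le e^{-u}$ for $b=[\ell\ln(C\tau)+u]/\alpha$. The events $\{g\le\mu,\ \rho\le b\}$ and $\{g>\mu+b\}$ are more than $\ell$ apart. The first has probability at least $1/2-e^{-u}\ge e^{-u}$, so the second has probability less than $e^{-u}$. The same reasoning applies to $\{g\ge\mu\}$ and $\{g<\mu-b,\ \rho\le b\}$. Therefore
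\begin{equation}\label{conc}
Q_L(|g-\mu|>b)\le3e^{-u},\qquad b\le C\big(\Gamma\sqrt{N\tau u}\,\ln\tau+u\big).
\end{equation}

To return to the autonomous system, let $\hat L_t$ be $H(x_t)$ rounded to the nearest multiple of $1/N$. There are at most $(CN)^\tau\le e^{CN}$ possible sequences $\hat L$ in a block. Rounding changes each factor $q$ by a ratio of at most $e^{C/N}$, and the stationary density is at most $e^{KN}$. So the density of an autonomous history is at most $e^{CN}$ times its density under $Q_{\hat L}$. Let $\Delta_k$ be the largest value of $|g-\mu_{S'S}(\hat L)|$ in block $k$, over the at most $4^N$ minors that are not identically zero. Summing Eq.~(\ref{conc}) over minors and sequences shows that $\Delta_k>b$ has probability at most $e^{CN-u}$. Integrating this tail gives
\begin{equation}\label{Delta}
\langle\Delta_k\rangle\le C\Gamma N\sqrt\tau\,\ln\tau .
\end{equation}

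Fix an order $m$ for which some minor is not identically zero; other orders do not contribute to $\Phi_B^{(\tau)}$. Take the largest minor of $M_k$ of that order. Its $N$ translates have the same median, so the logarithms of their moduli are all at least $\Lambda_m(M_k)-N\ln2-2\Delta_k$. Each translate gives a lower bound on $\psi(G_k)$ through Eq.~(\ref{psi}). The average of these $N$ bounds is
\begin{equation}
\psi(G_k)\ge m(\bar\theta_k-\bar\theta_{k-1})+\Lambda_m(M_k)-N\ln2-2\Delta_k .
\end{equation}
The first term cancels in the sum over $k$, leaving a lower bound on $\Psi$ that is independent of $\theta$. Equations~(\ref{dual}), (\ref{Delta}) and (\ref{lim}) now give Eq.~(\ref{finite}).

Finally, let $M'_1$ be the first block formed with $B'$. Equation~(\ref{weyl}) gives $\Lambda_m(M'_1)\le\Lambda_{(m-\tau)^+}(M_1)+C\tau^2$, and hence $|\Phi^{(\tau)}_J-\Phi^{(\tau)}_A|\le C\tau$. Choose $\tau=\lceil(\Gamma N)^{2/3}\rceil$. If $\tau\le N/\ln N$, Eq.~(\ref{II}) follows from Eq.~(\ref{finite}) for $A$ and for $J$. Otherwise it follows from $0\le\Phi_A,\Phi_J\le CN$. This proves (II).

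These bounds control the number of exponents in any range. Let ${\cal E}$ be the right side of Eq.~(\ref{I}) or Eq.~(\ref{II}). Comparing difference quotients of $\Phi_J$ and $\Phi_A$ gives, for $\delta>0$ and $|z|+\delta\le K$,
\begin{equation}\label{count}
n_A(z+\delta)-\frac{2{\cal E}}{\delta}\le n_J(z)\le n_A(z-\delta)+\frac{2{\cal E}}{\delta}.
\end{equation}
Thus, whenever ${\cal E}/N\to0$, if either system has a limiting distribution of exponents, the other has the same one.

As an illustration, a periodic cubic lattice has $w\ge2N^{1-1/d}$. For any $r>0$, $\epsilon_1\ne0$ and $\epsilon_1+\epsilon_2\ne1$, Eq.~(\ref{I}) gives
\begin{equation}
{\cal E}/N\le C\,[1+\ln(1/\sigma)]\,N^{-(d-1)/(3d)} .
\end{equation}
On the square lattice the spectra therefore agree even for noise as weak as $\sigma=\exp[-o(N^{1/6})]$. The chain of example (2) meets the hypotheses of (I) with $w\le3$, so the condition $w\to\infty$ cannot be dropped for general networks.

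On the ring, let $\omega(a)$ be the largest total variation distance between $q$ and a translate of $q$ by at most $a$. Changing one site changes $f$ by at most $r$. If the next states are coupled optimally site by site, one discrepancy produces on average at most
\begin{equation}
\gamma=\omega(r|1-\epsilon_1-\epsilon_2|)+2\,\omega(r|\epsilon_1|/2)
\end{equation}
discrepancies one step later. When $\gamma<1$ we may take $\Gamma=1/(1-\gamma)$. Since $\omega\le1-\min q$ and $\omega(a)\to0$ as $a\to0$, this covers every noise allowed in (II) when $|\epsilon_1|$ is small enough, whatever the strength of the global coupling. For bounded $\Gamma$, Eq.~(\ref{finite}) also justifies exchanging the large size and long time limits, whenever $\Phi_B^{(\tau)}/N$ converges as $N\to\infty$ for each $\tau$.

The case $\epsilon_1=0$, $\epsilon_2\ne1$ is a system of globally coupled maps. Its stationary state is unique, because $q$ is bounded below, and is therefore permutation invariant. The matrices $A_t$ are diagonal, so all their exponents equal $\lambda_0=\langle\ln|2r(1-\epsilon_2)x^i_t|\rangle$. By Eq.~(\ref{count}), all but $O(N^{2/3}\ln N)$ exponents of the autonomous system lie within any fixed distance of $\lambda_0$. This proves, for noisy quadratic maps, the flat bulk spectrum reported in Ref.~\cite{Takeuchi}. It does not reach the count of $O(\ln N)$ exceptional exponents proposed there.

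To summarize, the correspondence between a uniform drive and a global interaction extends from the existence of periodic patterns to the distribution of Lyapunov exponents of arbitrary stationary states. It holds on networks of diverging width with arbitrarily weak noise, and on rings that heal local damage, while it can fail on an open chain. The bounds concern the spectrum as a whole and do not determine individual exponents such as the largest. They do not cover couplings with unbounded gradient, such as the geometric mean, and we do not claim that the rates are optimal. Whether the equivalence holds for strictly noiseless chaos, and on the diffusive ring without a bound on $\Gamma$, remains open.

\end{document}
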